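\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title{\bf\Large The Ramsey numbers of trees versus large wheels:\\ the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_m$ be the wheel with $m$ spokes. Li and Ning determined the
Ramsey number $R(P_n,W_m)$ for $m\geq 2n+1$, and its value coincides
with the path-star number $R(P_n,K_{1,m})$. We extend this from paths
to all trees. There is an absolute constant $m_0$ such that
$R(T,W_m)=R(T,K_{1,m})$ for every tree $T$ on $n$ vertices and every
$m\geq\max\{2n-2,m_0\}$. The bound $2n-2$ is best possible, since the
equality fails at $m=2n-3$ for every tree with $n\geq3$. It follows
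that $R(T,W_m)=3n-2$ for all large trees and all odd $m\leq 2n-1$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The order, size, minimum degree,
maximum degree and complement of a graph $G$ are written $\nu(G)$,
$e(G)$, $\delta(G)$, $\Delta(G)$ and $\overline G$. The number of
neighbors of a vertex $x$ in a set $X$ is $d_X(x)$. The \emph{wheel}
$W_m$ consists of a cycle $C_m$ and one more vertex adjacent to the
whole cycle. The \emph{Ramsey number} $R(G_1,G_2)$ is the smallest
$N$ such that the complement of every $G_1$-free graph of order $N$
contains $G_2$.

The path-wheel numbers $R(P_n,W_m)$ were found by Chen, Zhang and
Zhang \cite{CZZ} for $m\leq n+1$ and by Zhang \cite{Zhang} for
$n+2\leq m\leq2n$. Li and Ning settled the remaining range. Put
$\beta=\lceil(m-1)/(n-1)\rceil$ and
$$t(n,m)=\max\left\{(n-1)\beta+1,\ \lfloor(m-1)/\beta\rfloor+m\right\}.$$

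\begin{theorem}[Li and Ning \cite{LN}]\label{LN}
$R(P_n,W_m)=t(n,m)$ whenever $n\geq2$ and $m\geq2n+1$.
\end{theorem}

The number $t(n,m)$ is also the path-star number $R(P_n,K_{1,m})$;
see Parsons \cite{Parsons} for a recursion and \cite{LN2} for this
closed form. So Theorem \ref{LN} says that adding the rim to a large
star does not change its Ramsey number against a path. The same is
true when the path is replaced by a star.

\begin{theorem}[Hasmawati \cite{Has}, see also \cite{LS}]\label{Has}
$R(K_{1,n-1},W_m)=R(K_{1,n-1},K_{1,m})$ whenever $n\geq3$ and
$m\geq2n-2$.
\end{theorem}

Zhang, Broersma and Chen \cite{ZBC1} proved the corresponding
identity for $C_4$. For other trees, attention has mostly gone to
wheels that are small compared with the tree
\cite{CBTW,HB,ZBC2}; see also \cite{odd,span} for recent work on
tree-cycle and tree-wheel numbers. We know of no earlier result that
treats all trees in the range of Theorems \ref{LN} and \ref{Has}. Our
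main theorem does so, with no restriction on the shape or the degrees
of the tree.

\begin{theorem}\label{main}
There is an absolute constant $m_0$ such that, if $T$ is a tree on
$n\geq2$ vertices and $m\geq\max\{2n-2,m_0\}$, then
$$R(T,W_m)=R(T,K_{1,m}).$$
\end{theorem}

Thus for large $n$ the identity holds in the whole range $m\geq2n-2$,
and altogether only finitely many pairs $(T,m)$ in this range are not
covered. The range cannot be extended for any tree with $n\geq3$.
Indeed, $W_{2n-3}$ is 4-chromatic, so the graph $3K_{n-1}$ gives
$R(T,W_{2n-3})\geq3n-2$, whereas $R(T,K_{1,2n-3})\leq3n-4$ by Lemma
\ref{star} below.

The obstacle to finding the rim is a vertex of very large degree, and
we must show that such vertices force a copy of $T$. Part of this
would follow from a conjecture of Havet, Reed, Stein and Wood
\cite{HRSW}, which is known for large trees of bounded degree
\cite{PVW} but appears to be open in general. We use instead an
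embedding lemma for rooted forests (Lemma \ref{rooted}).

\section{Preliminaries}

Throughout, $T$ is a tree with $k=n-1$ edges and color classes
$V_1,V_2$, where $|V_1|\leq|V_2|$. We first quote three theorems on
trees and two on cycles, and then prove four lemmas. The first
theorem is the former Erd\H os--S\'os conjecture, proved in 2026 by
GPT-6 Astra. Our sources for Theorems \ref{ES} and \ref{DPRS} are
preprints.

\begin{theorem}[see Riordan and Scott \cite{RS}, Wood \cite{Wood}]\label{ES}
If $G$ contains no $T$, then $2e(G)\leq(k-1)\nu(G)$.
\end{theorem}

\begin{theorem}[Havet et al. \cite{HRSW}]\label{HRSW}
There is an absolute constant $\gamma>0$ such that every graph $G$
with $\delta(G)\geq(1-\gamma)k$ and $\Delta(G)\geq k$ contains $T$.
\end{theorem}

\begin{theorem}[Davoodi et al. \cite{DPRS}]\label{DPRS}
For all $\eta,q>0$ there is $p_0$ with the following property. Let
$G$ have order $p\geq p_0$ and let $k\geq qp$. If
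$\delta(G)\geq(1+\eta)k/2$ and at least $\eta p$ vertices have degree
at least $(1+\eta)k$, then $G$ contains $T$.
\end{theorem}

\begin{theorem}[P\'osa \cite{Posa}]\label{Posa}
If a graph of order $p\geq3$ is not hamiltonian, then for some
integer $i$ with $1\leq i<p/2$ it has $i$ vertices of degree at most
$i$.
\end{theorem}

\begin{theorem}[see Brandt \cite{Brandt}]\label{Brandt}
A graph of order $p\geq3$ with more than $p^2/4$ edges contains
cycles of all lengths from $3$ to its circumference.
\end{theorem}

We use the following facts without comment. A graph with $p$ vertices
and $e$ edges has a subgraph of minimum degree at least $e/p$. A
forest of order at most $d$ embeds greedily in any graph of minimum
degree at least $d$. If that graph is bipartite, it suffices that each
color class has at most $d$ vertices, and the side of each class may
be prescribed.

The upper bound in the first lemma is due to Burr \cite{Burr}. The
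lower bounds come from unions of cliques, as in \cite{LN}.

\begin{lemma}\label{star}
We have $R(T,K_{1,m})\leq m+k$. If $m\geq2k$ and
$N=R(T,K_{1,m})=m+k-s$, then $N\geq3k-1$, $s\leq1+k^2/N$ and
$s\leq1+k/4$.
\end{lemma}

\begin{proof}
A graph of order $m+k$ with no $K_{1,m}$ in its complement has
minimum degree at least $k$, and so contains $T$. Now let $m\geq2k$.
The graph $K_k\cup2K_{k-1}$ shows that $N\geq3k-1$. Put
$q=\lceil N/k\rceil$ and split $N$ vertices as evenly as possible
into $q$ disjoint cliques. This graph contains no $T$, so some vertex
has at least $m$ non-neighbors. Hence
$k-s=N-m\geq\lfloor N/q\rfloor\geq k-k/q-1$, and
$s\leq1+k/q\leq1+k^2/N$. This also proves the last assertion if
$q\geq4$. If $q\leq3$, then $\lfloor N/q\rfloor\geq k-1$ and
$s\leq1$.
\end{proof}

The next lemma is a rooted, approximate relative of Theorem \ref{ES}.
The use of a random ordering comes from the proof of that theorem
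\cite{RS,Wood}. Greedy embedding along an ordering, analyzed by
re-rooting the tree, appears in \cite{count}.

\begin{lemma}\label{rooted}
For every $\eps>0$ the following holds for all large $p$. Let $G$ be
a graph of order $p$, let $B\subset V(G)$ be nonempty with
$|B|\geq\Delta(G)$, and let $F$ be a forest with one root in each
component. Suppose that the average of the degrees of any $|B|$
vertices of $G$ is at least $\nu(F)+\eps p$. Then $F$ has an
embedding in $G$ with all roots in $B$.
\end{lemma}

\begin{proof}
Put $b=|B|\geq\eps p$ and $h=\nu(F)+\eps p/2\leq p$. As long as some
vertex has positive degree less than $\sqrt p$, delete its edges. At
most $p^{3/2}$ edges are lost. So we may assume that every degree is
$0$ or at least $\sqrt p$, and that any $b$ degrees have average at
least $h$.

For $X\subset V=V(G)$ put $D(X)=\sum_{x\in B\cap X}d(x)$, so that
$D(V)\geq hb$. Let $\lambda\geq h$ be the $b$th smallest degree, let
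$\psi(x)=\max\{0,1-d(x)/\lambda\}$, and let
$\psi(X)=\sum_{x\in X}\psi(x)$. Then $\psi(V)\leq b(1-h/\lambda)$, and
so
\begin{equation}\label{psi}
\frac1\lambda+\frac{\psi(V)}{D(V)}\leq\frac1h,\qquad
\frac1{d(x)}\leq\frac1\lambda+\frac{\psi(x)}{d(x)}\quad\mbox{if }d(x)>0.
\end{equation}
Let $\eta=p^{-1/10}$. A set $X$ of $\theta p$ vertices is
\emph{typical} if $\theta\geq\eps/4$ and
\begin{gather*}
d_X(x)=(1\pm\eta)\theta d(x)\quad\mbox{for all }x\in V,\\
D(X)=(1\pm\eta)\theta D(V),\qquad \psi(X)\leq\theta\psi(V)+\eta p.
\end{gather*}
Order $V$ uniformly at random. By the Chernoff--Hoeffding bounds for
sampling without replacement, with probability $1-o(1)$ all terminal
segments of length at least $\eps p/4$ are typical.

List $V(F)$ component by component, each vertex after its parent. We
build an embedding $\phi$ by reading the vertices of $G$ in the random
order. Let $y$ be the first vertex of $F$ not yet placed, and let $x$
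be the vertex just read. If $y$ is a root, we accept $x$ with
probability $d(x)/b$ when $x\in B$, and reject it when $x\notin B$. If
$y$ is not a root, we accept $x$ exactly when it is adjacent to the
image of the parent of $y$. An accepted vertex becomes $\phi(y)$, and
a rejected vertex is discarded. We abort as soon as the set of unread
vertices is not typical. We say that $y$ is placed \emph{safely} if it
is placed and the process is not aborted at that step.

We claim that for every $y\in V(F)$,
\begin{equation}\label{harm}
\mathbb E\left[\frac{\mathbf 1\{y\mbox{ is placed safely}\}}{d(\phi(y))}\right]
\leq\frac{1+o(1)}h .
\end{equation}
Let $y_0$ be the root of the component of $y$. Condition on the
history just before $\phi(y_0)$ is read, and on the acceptance of the
next vertex. Let $X$ be the unread set at that moment, which is
typical, and put $M=|X|$. An ordering of $X$ with first vertex
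$x_0\in B$ now has probability $d(x_0)/(D(X)(M-1)!)$. By \eqref{psi}
and the typicality of $X$, it is enough to show that, under this
conditioning,
\begin{equation}\label{marg}
\Pr(y\mbox{ is placed safely at }x)\leq(1+o(1))\frac{d(x)}{D(X)}
\quad\mbox{for all }x\in X.
\end{equation}

This is clear if $y=y_0$. Otherwise let $y_0,y_1,\ldots,y_l=y$ be the
part of the list from $y_0$ to $y$. It spans a tree $K$ of which $y$
is a leaf. An ordering of $X$ that places $y$ has the form
$$x_0=\phi(y_0),\ \Gamma_1,\ \phi(y_1),\ \Gamma_2,\ \phi(y_2),\ \ldots,\
\Gamma_l,\ \phi(y_l),\ \Gamma,$$
where the sequence $\Gamma_i$ contains no neighbor of the image of the
parent of $y_i$. We say that this parent \emph{owns} $\Gamma_i$. The
\emph{pattern} of the ordering is $(\phi|_K,\Gamma_2,\ldots,\Gamma_l)$.
Since $\Gamma_1$ is left out, each $z\in V(K)$ owns exactly $d_K(z)-1$
sequences of the pattern.

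Fix a pattern, and let $Z$ be the set of vertices of $X$ that do not
occur in it. Choosing $\Gamma_1$ and $\Gamma$ amounts to ordering $Z$
together with a divider that precedes all neighbors of $x_0$. So the
pattern comes from at most $(|Z|+1)!/(d_Z(x_0)+1)$ orderings. Suppose
that one of these places $y$ safely. The unread sets just before and
just after $\Gamma_1$ are then typical and contain the same neighbors
of $x_0$, so $|\Gamma_1|\leq2\eta p$. As $\Gamma$ is also typical, we
get $d_Z(x_0)\geq(1-o(1))d(x_0)(|Z|+1)/p$. Hence such a pattern has
probability at most
\begin{equation}\label{pat}
(1+o(1))\frac{p\,|Z|!}{D(X)(M-1)!}.
\end{equation}

Now root $K$ at $y$, and fix a new list $y,y',\ldots$ of $V(K)$ in
which every vertex follows its new parent. Each $z$ is the new parent
of exactly $d_K(z)-1$ vertices other than $y'$. Assign the sequences
owned by $z$ to these vertices by a fixed rule. Given a pattern with
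$\phi(y)=x$ and an ordering of its set $Z$, form an ordering of $X$ as
follows. Write $x$ and $\phi(y')$. Then, for each further vertex of
the new list, write its sequence followed by its image. Finally write
$Z$. This map is injective, because each sequence ends just before the
next neighbor of the image of its owner, and that image has already
been written. The result begins with $x$ and a neighbor of $x$.
Therefore $\sum|Z|!\leq d_X(x)(M-2)!$, the sum being over the patterns
with $\phi(y)=x$. Together with \eqref{pat} and
$d_X(x)\leq(1+\eta)d(x)M/p$, this proves \eqref{marg}, and hence
\eqref{harm}.

While we look for the image of a root, each vertex read is accepted
with conditional probability at least
$(1-\eta)D(V)/(bp)\geq(1-\eta)h/p$. While we look for the image of a
child of $y$, this probability is at least $(1-\eta)d(\phi(y))/p$. By
\eqref{harm}, the expected number of vertices read in the whole
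process is at most
$$(1+o(1))\nu(F)p/h\leq(1-\eps/2+o(1))p.$$
By Markov's inequality, with probability bounded away from $0$ at most
$(1-\eps/4)p$ vertices are read. So with positive probability the
process is never aborted, and it embeds $F$.
\end{proof}

In the next two lemmas, and in Cases 2 and 3 of Section 3, every
object is a term of a sequence along which $k\to\infty$, and all graphs
have $O(k)$ vertices. We pass to subsequences so that the bounded
ratios under discussion converge. We write $\nm X=\lim|X|/k$ for sets
and $\nm x=\lim x/k$ for numbers, and we put $\tau=\nm{V_1}\leq1/2$.

A pair $(A,B)$ of disjoint vertex sets of $G$ is \emph{full} if only
$o(k^2)$ pairs in $A\times B$ are nonadjacent. It is \emph{clean} if
every vertex of either set has $o(k)$ non-neighbors in the other,
uniformly. A full pair can be made clean by deleting $o(k)$ vertices.

\begin{lemma}\label{assemble}
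\begin{enumerate}
\item[(1)] If $G$ has a full pair $(A,B)$ with $\nm A>\tau$ and
$\nm B>1-\tau$, then $G$ contains $T$.
\item[(2)] Let $(A,B)$ be a clean pair of $G$, and let $S$ be an
independent set of $T$ with $\nm S<\nm A$. Call an embedding of a
component of $T-S$ in $G-A$ \emph{proper} if it maps every vertex with
a neighbor in $S$ into $B$. Suppose that $O(1)$ components have been
embedded properly and disjointly. Suppose also that the others can be
added properly and disjointly, one by one in any order, even if $o(k)$
vertices are forbidden at each step. Then $G$ contains $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Make the pair clean, and embed $V_1$ in $A$ and $V_2$ in $B$
greedily.

(2) Root $T$, and treat the vertices of $S$ and the remaining
components from the root downwards. When a vertex of $S$ is reached,
only its parent and $O(1)$ of its children have images, and these lie
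in $B$. All but $o(k)$ vertices of $A$ are adjacent to all these
images, so an unused one can be chosen. When a component is reached
whose top vertex has parent $x\in S$, forbid the non-neighbors in $B$
of the image of $x$.
\end{proof}

\begin{lemma}\label{cycle}
Let $m\geq2k$, and let $G$ have order $p=m+j$ with $\nm j>0$. If $G$
contains no $T$ and $\overline G$ contains no $C_m$, then $V(G)$ has a
partition into sets $A,B,E$ such that $(A,B)$ is full and
$\nm E+\nm j\leq\nm A\leq\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{ES}, $e(\overline G)\geq p(p-k)/2>p^2/4$. By Theorem
\ref{Brandt}, the circumference of $\overline G$ is less than $m$.

Apply Szemer\'edi's regularity lemma to $\overline G$, with a
parameter $\eps$ that tends to $0$ sufficiently slowly. We get
$r\to\infty$ clusters of a common size $L$, covering all but $o(k)$
vertices. Let $\mathcal R$ be the graph on the clusters whose edges
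are the $\eps$-regular pairs of density at least $\eps^{1/3}$. All but
$o(k^2)$ edges of $\overline G$ lie in these pairs. We use the
connected matching lemma of \L uczak \cite{Luczak,FL}: a matching of
$\mu$ edges in one component of $\mathcal R$ yields a cycle of
$\overline G$ of length at least $2\mu L-o(k)$.

Let $\mathcal R_0$ be a largest component of $\mathcal R$, and let
$A_0$ be the union of the clusters outside it. The bound on
$e(\overline G)$ shows that $\mathcal R_0$ covers at least
$p-k-o(k)\geq k+j-o(k)$ vertices. Thus $\nm{A_0}\leq\tau$ by Lemma
\ref{assemble}(1).

The matching number $\mu$ of $\mathcal R_0$ satisfies
$2\mu L\leq m+o(k)$. By the Tutte--Berge formula there is a set
$\mathcal E$ of clusters such that $\mathcal R_0-\mathcal E$ has at
least $|\mathcal E|+\nu(\mathcal R_0)-2\mu$ components. Let $E$ be the
union of the clusters of $\mathcal E$. Let $A_1$ be the union of the
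clusters in those components of $\mathcal R_0-\mathcal E$ that have
order at most $\sqrt r$. At most $\sqrt r$ components are larger, so
$$|A_1|\geq|E|+(p-|A_0|)-m-o(k).$$
Put $A=A_0\cup A_1$ and $B=V(G)\setminus(A\cup E)$. Then $(A,B)$ is
full and $\nm A\geq\nm E+\nm j$. This gives $\nm E\leq\nm m/2$, and so
$\nm{V(G)\setminus E}\geq1+\nm j$.

Suppose that $\nm A>\tau$. Choose $X$ with $A_0\subset X\subset A$ and
$\tau<\nm X<\tau+\nm j$. Since $A_1$ spans only $o(k^2)$ edges of
$\overline G$, the pair $(X,V(G)\setminus(E\cup X))$ is full. This
contradicts Lemma \ref{assemble}(1).
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $K_{1,m}\subset W_m$, only the upper bound needs a proof.
Suppose that no $m_0$ works. Then there is a sequence of triples
$(T,m,G)$ with $m\to\infty$ and $m\geq2k$, where $G$ has order
$N=R(T,K_{1,m})=m+k-s$, $G$ contains no $T$, and $\overline G$ contains
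no $W_m$. Write $V=V(G)$ and $\delta=\delta(G)$. We use two facts
repeatedly: some vertex of $G$ has at least $m$ non-neighbors, and the
non-neighbors of any one vertex span no $C_m$ in $\overline G$.

After passing to a subsequence, either $m/k\to\infty$, or $k\to\infty$
and $N=O(k)$.

\begin{case}
$m/k\to\infty$.
\end{case}

Here $k$ may be bounded. Let $A$ be the set of vertices with at most
$3k$ non-neighbors, and put $a=|A|$. Theorem \ref{ES} gives
$a(N-1-3k)\leq(k-1)N$, so $a\leq2k$.

\begin{claim}\label{c1}
Every vertex outside $A$ has at least $k-s-a$ neighbors outside $A$.
\end{claim}

\begin{proof}
Otherwise the vertex has a set $U$ of $m$ non-neighbors outside $A$.
As $N-m\leq k$, the graph $\overline G[U]$ has minimum degree greater
than $2k$. It is not hamiltonian, so by Theorem \ref{Posa} more than
$2k$ vertices have degree at least $(m-1)/2$ in $G[U]$. Then
$2e(G[U])>k(m-1)\geq(k-1)m$, contrary to Theorem \ref{ES}.
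\end{proof}

If $a=0$, then Claim \ref{c1} gives $\delta\geq N-m$, and no vertex
has $m$ non-neighbors. So $a\geq1$ and $\Delta(G)\geq k$. By Theorem
\ref{ES} and Claim \ref{c1},
$$(k-1)N\geq(N-a)(k-s-a)+2a(N-a-3k)\geq(k-s)N+a(N-9k).$$
Hence $a\leq2(s-1)$, and in particular $s\geq2$. Lemma \ref{star} now
gives $s+a\leq4(s-1)\leq4k^2/N\leq\gamma k$. Thus
$\delta\geq(1-\gamma)k$, and $G$ contains $T$ by Theorem \ref{HRSW}, a
contradiction.

\medskip
From now on $k\to\infty$ and $N=O(k)$. By Lemma \ref{star},
\begin{equation}\label{N}
\nm N\geq3\quad\mbox{and}\quad\nm{N-m}\geq3/4.
\end{equation}

\begin{case}
$\nm\delta>1/2$.
\end{case}

By Theorem \ref{DPRS}, there is a set $Q$ of $o(k)$ vertices such that
all other vertices have degree at most $k+o(k)$. Put
$\sigma=1-\nm\delta$.

\begin{claim}\label{c2}
We have $0<\sigma\leq1/4$. Moreover, some $u\in Q$ is adjacent to all
vertices of a set $B\subset V\setminus Q$ with
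$\nm{V\setminus B}\leq1-\sigma$ and $\nm B\geq2+\sigma$.
\end{claim}

\begin{proof}
Let $U$ be the set of non-neighbors of a vertex of minimum degree. We
have $|U|\geq m$. Fix $U'\subset U$ with $|U'|=m$. If $\Delta(G)<k$,
then $\delta(\overline G[U'])\geq m-k\geq m/2$, and $\overline G[U']$
is hamiltonian by Theorem \ref{Posa}. So $\Delta(G)\geq k$, and Theorem
\ref{HRSW} gives $\sigma\geq\gamma$.

By \eqref{N}, $\nm U=\nm N-\nm\delta\geq2+\sigma$. Hence the minimum
degree of $\overline G[U\setminus Q]$ exceeds half its order, and by
Theorems \ref{Posa} and \ref{Brandt} this graph has cycles of all
lengths from $3$ to its order. It follows that $|U\setminus Q|<m$, and
so $\nm m=\nm U$. Thus $\nm\delta=\nm{N-m}\geq3/4$.

Every vertex of $U'\setminus Q$ has degree at least $m-k-o(k)>m/2$ in
$\overline G[U']$. So the $i$ vertices that Theorem \ref{Posa} provides
in this graph lie in $Q$, and $i=o(k)$. Let $u$ be one of them, and let
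$B$ be the set of its neighbors in $U'\setminus Q$. Then
$\nm B=\nm U$, as required.
\end{proof}

Put $\ell=k-\delta+|Q|$, so that $\nm\ell=\sigma$. Let $G_0$ be an
edge-minimal spanning subgraph of $G-Q$ with $\delta(G_0)\geq k-\ell$.
Call a vertex \emph{light} if its degree in $G_0$ is exactly $k-\ell$.
By minimality, every edge of $G_0$ has a light end. Also
$\Delta(G_0)\leq k+o(k)$.

We next split the tree. Root $T$ anywhere, and let $z$ be a deepest
vertex with at least $\ell$ proper descendants. The subtree of each
child of $z$ has at most $\ell$ vertices. Select these subtrees in
nonincreasing order of size until at least $\ell$ vertices have been
selected. If only one subtree is selected, call it $F_2$ and let $F_1$
be empty. Otherwise let $F_1$ be the last one and $F_2$ the union of
the others. Put $F_0=T-z-F_1-F_2$. Then
$$\nu(F_1)\leq\ell,\qquad\ell/2\leq\nu(F_2)\leq\ell,\qquad
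k-2\ell\leq\nu(F_0)\leq k-\ell.$$
Root each component of $T-z$ at its neighbor of $z$. We map $z$ to
$u$. It remains to embed $F_0,F_1,F_2$ disjointly in $G_0$ with all
roots in $B$.

\begin{claim}\label{c3}
$F_0$ has an embedding in $G_0$ that maps all roots into $B$ and uses
at least $g=\lfloor k/12\rfloor$ light vertices.
\end{claim}

\begin{proof}
By Claim \ref{c2},
$$2e(G_0[B])\geq(1-\sigma)k|B|-(1-\sigma)k^2-o(k^2)\geq(3/8-o(1))k|B|.$$
Split $B$ into two sides, putting each light vertex on a random side
and all other vertices on the second side. Each edge of $G_0[B]$
crosses with probability $1/2$. Hence $G_0[B]$ has a bipartite subgraph
$J$ whose first side consists of light vertices and for which
$\delta(J)\geq(3/32-o(1))k\geq g$.

List $V(F_0)$ with parents before children, and consider the forest on
the first $2g$ vertices. In each of its components, assign a larger
color class to the first side of $J$ and the other class to the second
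side. At most $g$ vertices are assigned to the second side. So we can
embed the vertices greedily in $J$, in the listed order, until $g$ of
them lie on the first side. Since $\nu(F_0)\leq\delta(G_0)$ and
$|B|>k$, the embedding extends greedily to $F_0$ with all roots in $B$.
\end{proof}

Now we embed $F_1$ and then $F_2$. Let $W$ be the set of vertices of
$G_0$ that are in use when $F_i$ is reached, and put $w=\nm W$ and
$f=\nm{V(F_i)}$. By Claim \ref{c3}, the degrees in $G_0$ of the
vertices of $W$ sum to at most $(w-\sigma/12+o(1))k^2$. Also
$\nm{B\setminus W}\geq2+\sigma-w>1$, so
$|B\setminus W|\geq\Delta(G_0)$. Any $|B\setminus W|$ vertices of
$G_0-W$ have average degree in $G_0-W$ at least
$$\left(1-\sigma-\frac{w-\sigma/12}{2+\sigma-w}-o(1)\right)k.$$
Therefore Lemma \ref{rooted} embeds $F_i$ in $G_0-W$ with its roots in
$B\setminus W$, provided that
\begin{equation}\label{need}
(1-\sigma-f)(2+\sigma-w)>w-\sigma/12.
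\end{equation}

For $i=1$ we have $f\leq\sigma$ and $w\leq1-\sigma$. The left side of
\eqref{need} is then at least $1-4\sigma^2\geq1-\sigma\geq w$.

For $i=2$ we have $w=1-f$ and $\sigma/2\leq f\leq\sigma$, and
\eqref{need} becomes $(\sigma+f)^2-f<\sigma/12$. The left side is
convex in $f$. It equals $\sigma(9\sigma/4-1/2)\leq\sigma/16$ at
$f=\sigma/2$, and $\sigma(4\sigma-1)\leq0$ at $f=\sigma$.

So \eqref{need} holds at both steps, and $G$ contains $T$, a
contradiction.

\begin{case}
$\nm\delta\leq1/2$.
\end{case}

For a vertex $v$ put $d_v=\nm{d(v)}$. If $d_v<3/4$, then by \eqref{N}
and Lemma \ref{cycle} the non-neighbors of $v$ have a partition into
$A_v,B_v,E_v$ such that $(A_v,B_v)$ is full and
\begin{equation}\label{Av}
\nm{E_v}+3/4-d_v\leq\nm{A_v}\leq\tau.
\end{equation}
We combine several of these pairs. Whenever a set $A$ is under
discussion, $\alpha$ denotes $\nm A$.

\begin{claim}\label{c4}
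There is a clean pair $(A,B)$ with $1/4\leq\alpha\leq\tau$ and
$\nm{V\setminus B}\leq1/4+2\alpha$, such that the vertices of $B$ have
degree at least $(1/2+c)k$ for some constant $c>0$.
\end{claim}

\begin{proof}
Take a vertex $v$ of minimum degree and clean the pair $(A_v,B_v)$. By
\eqref{Av}, the resulting pair satisfies the conditions on $\alpha$ and
$\nm{V\setminus B}$.

Let $(A,B)$ be any clean pair satisfying these conditions, and now let
$v$ be a vertex of $B$ of least degree. If $d_v>1/2$, we are done.
Otherwise consider the full pair $(A',B')=(A\cup A_v,B\cap B_v)$. Since
$v$ is adjacent to all but $o(k)$ vertices of $A$, we have
$\alpha':=\nm{A'}=\alpha+\nm{A_v}\geq\alpha+1/4$. For the same reason,
and by \eqref{Av},
$$\nm{B\setminus B'}\leq(d_v-\alpha)+\nm{A_v}+\nm{E_v}
\leq\tfrac14+2\nm{A_v}-\tfrac14=2\nm{A_v}.$$
Thus $\nm{V\setminus B'}\leq1/4+2\alpha'$. As $\alpha'\leq2\tau$, this
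gives $\nm{B'}\geq11/4-4\tau>1-\tau$. Hence $\alpha'\leq\tau$ by Lemma
\ref{assemble}(1). We clean $(A',B')$ and repeat. The process ends,
because $\alpha$ grows by at least $1/4$ each time.
\end{proof}

The next proof cuts $T$ into small pieces in the way that is customary
in work on the Loebl--Koml\'os--S\'os conjecture; see \cite{PS}.

\begin{claim}\label{c5}
For the pair of Claim \ref{c4}, some $Y\subset B$ with
$\nm{B\setminus Y}\leq1-\alpha$ spans $o(k^2)$ edges of $G$.
\end{claim}

\begin{proof}
Suppose not. Then, on a subsequence, every $Y\subset B$ with
$|B\setminus Y|\leq(1-\alpha)k$ spans $\Omega(k^2)$ edges. So we can
fix a small constant $\eps$ with $0<\eps<c$ such that
\begin{quote}
$(*)$ if $|B\setminus Y|\leq(1-\alpha+2\eps)k$ and $Y\subset B$, then
$G[Y]$ contains every forest of order at most $3\eps k$.
\end{quote}

Root $T$. Choose a set $K$ of $O(1)$ vertices, including the root, such
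that every component of $T-K$ has at most $\eps k$ vertices. (Repeatedly
select a deepest vertex whose remaining subtree has more than $\eps k$
vertices, and remove that subtree.) Call these components
\emph{pieces}. A piece \emph{hangs from} the parent of its top vertex.
Name the color classes $V',V''$ so that the pieces hanging from
$K\cap V'$ have at most $k/2$ vertices in total.

List $V''$ as follows. First come its vertices that lie in $K$ or are
parents of vertices of $K$. Next come the other top vertices of pieces
hanging from $K\cap V'$, in nonincreasing order of the size of the
piece. The rest of $V''$ comes last. Let $S$ consist of the first
$\lfloor(\alpha-\eps)k\rfloor$ vertices of the list. This is possible
since $\alpha\leq\tau$, and $S$ is independent.

Call a piece hanging from $K\cap V'$ \emph{missed} if its top vertex is
not in $S$. If some piece is missed, then all but $O(1)$ vertices of
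$S$ are top vertices of pieces that hang from $K\cap V'$ and are at
least as large as it. Consequently the missed pieces have at most
$k/2-|S|+O(1)$ vertices in total. In the same way, if some missed piece
has order at least $2$, then the missed pieces have at most
$k/2-2|S|+O(1)\leq2\eps k+O(1)$ vertices in total. A missed piece of
order $1$ is a leaf of $T$. Let $\Lambda$ be the set of these leaves.

Let $T_0$ be the union of the $O(1)$ components of $T-S$ that meet $K$.
Every vertex of $K$ is in $S$, or has its parent in $S$, or is the root.
Hence $T_0$ is contained in the union of $K\cap V'$ and the missed
pieces. Thus
$$\nu(T_0)\leq(1/2-\alpha+\eps)k+O(1)\quad\mbox{and}\quad
\nu(T_0-\Lambda)\leq3\eps k.$$
Embed $T_0-\Lambda$ in $G[B]$ by $(*)$. Each vertex of $B$ has at least
$(1/2+c-\alpha-o(1))k>\nu(T_0)$ neighbors outside $A$, so $\Lambda$ can
be added greedily in $G-A$. This embeds the components of $T_0$
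properly.

Every other component of $T-S$ lies in a piece. At any stage at most
$k+1-|S|+o(k)\leq(1-\alpha+2\eps)k$ vertices of $B$ are used or
forbidden, so by $(*)$ such a component can be added inside $B$. By
Lemma \ref{assemble}(2), $G$ contains $T$, a contradiction.
\end{proof}

\begin{claim}\label{c6}
There is a clean pair $(A,Y)$ with $1/4\leq\alpha\leq\tau$,
$\nm{V\setminus Y}\leq5/4+\alpha$ and $\Delta(G[Y])=o(k)$, such that
the vertices of $Y$ have degree at least $(0.72-o(1))k$.
\end{claim}

\begin{proof}
After $o(k)$ vertices are deleted from $Y$, Claims \ref{c4} and
\ref{c5} give a pair with all these properties except perhaps the last.
Given such a pair, let $v$ be a vertex of $Y$ of least degree, and
suppose that $d_v<0.72$.

We have $\nm Y\geq7/4-\alpha\geq5/4$, and $v$ has $o(k)$ neighbors in
$Y$. So \eqref{Av} gives $\nm{Y\cap B_v}\geq1/4$. Since $(A_v,B_v)$ is
full and $Y$ spans $o(k^2)$ edges, it follows that $\nm{Y\cap A_v}=0$.
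Hence $\nm{Y\setminus B_v}\leq\nm{E_v}\leq\nm{A_v}$.

The full pair $(A',Y')=(A\cup A_v,Y\cap B_v)$ therefore satisfies
$\nm{V\setminus Y'}\leq5/4+\alpha'$, where
$\alpha'=\nm{A'}=\alpha+\nm{A_v}\geq\alpha+0.03$. As
$\nm{Y'}\geq7/4-2\tau>1-\tau$, Lemma \ref{assemble}(1) gives
$\alpha'\leq\tau$. We clean $(A',Y')$ and repeat. This ends after a
bounded number of steps.
\end{proof}

Take the pair of Claim \ref{c6}. Put $X=V\setminus(A\cup Y)$ and
$\rho=1/2-\alpha$. Then $0\leq\rho\leq1/4$, $\nm X\leq5/4$ and
$\nm Y\geq5/4+\rho$. Every vertex of $Y$ has at least
$(\rho+0.22-o(1))k$ neighbors in $X$. Since
$0.22(5/4+\rho)>5\rho/4$, we have
$$(\rho+0.22)\nm Y>\rho(\nm X+\nm Y).$$
So for a small constant $\eps$ with $0<\eps<0.01$, the bipartite graph
between $X$ and $Y$ has a subgraph $J$ with
$\delta(J)\geq(\rho+4\eps)k$.

Root $T$ in $V_1$, and let $S$ consist of
$\lfloor(\alpha-\eps)k\rfloor$ vertices of $V_1$ with the most
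children. Then $\nm{V_1\setminus S}=\tau-\alpha+\eps\leq\rho+\eps$. Let
$C$ be the set of children of the vertices of $V_1\setminus S$. By the
choice of $S$,
$$\nm C\leq\frac{(1-\tau)(\tau-\alpha+\eps)}\tau
\leq(1-\tau)\left(1-\frac\alpha\tau\right)+3\eps\leq\rho+3\eps.$$
The last step holds because $(1-x)(1-\alpha/x)$ is increasing for
$0<x\leq\sqrt\alpha$, and $\tau\leq1/2\leq\sqrt\alpha$.

We embed $T-S$ with $V_1\setminus S$ in $X$ and $V_2$ in $Y$. Such an
embedding is proper for the pair $(A,Y)$. Only $O(1)$ components of
$T-S$ have more than $k/20$ vertices. Together they contain at most
$|V_1\setminus S|$ vertices of $V_1$ and at most $|C|+O(1)$ vertices of
$V_2$, so they embed greedily in $J$.

Consider any later stage, with $o(k)$ vertices forbidden. Since
$\nm Y-\nm{V_2}\geq7/4-\alpha-(1-\tau)\geq3/4$, at least $(3/4-o(1))k$
vertices of $Y$ are available. Each of them has at least
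$(0.22-\eps-o(1))k\geq k/5$ available neighbors in $X$. As
$\nm X\leq5/4$, the bipartite graph on the available vertices has a
subgraph of minimum degree at least $(3/40-o(1))k>k/20$. So every
remaining component can be added. By Lemma \ref{assemble}(2), $G$
contains $T$.

This contradiction finishes the proof of Theorem \ref{main}.
\hfill$\Box$

\section{Remarks}

For odd wheels, Theorem \ref{main} also settles the range below the
threshold. Results of this kind for small odd wheels can be found in
\cite{ZBC2}.

\begin{corollary}
Let $T$ be a tree on $n$ vertices, where $n$ is sufficiently large, and
let $m\geq3$ be odd. Then
$$R(T,W_m)=\left\{\begin{array}{ll}
3n-2, & m\leq2n-1;\\
R(T,K_{1,m}), & m\geq2n+1.
\end{array}\right.$$
\end{corollary}

\begin{proof}
Only the first line needs a proof. The graph $3K_{n-1}$ gives the lower
bound. Let $G$ be a graph of order $3n-2$ that contains no $T$. By
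Theorem \ref{main} and Lemma \ref{star}, $\overline G$ contains a
$W_p$ with $p=2n-1$. By Theorem \ref{ES}, the vertices of its rim span
at least $p(p-k)/2>p^2/4$ edges of $\overline G$. By Theorem
\ref{Brandt} they span a $C_m$ in $\overline G$, which forms a $W_m$
with the same hub.
\end{proof}

The extremal graphs of \cite{LN,LN2} are unions of cliques of order
less than $n$, and so contain no tree on $n$ vertices. Hence, in the
range of Theorem \ref{main},
$$t(n,m)\leq R(T,W_m)\leq m+n-1,$$
and the path attains the lower bound. When $m\equiv1\pmod{n-1}$ the two
bounds agree, and $R(T,W_m)=m+n-1$ for every tree. For other $m$ the
value can depend on the tree, as paths and stars already show.

We expect Theorem \ref{main} to hold for all $m\geq\max\{2n-2,3\}$, but
we have not proved this. The constant $m_0$ comes from Theorems
\ref{HRSW} and \ref{DPRS}, the regularity lemma and Lemma \ref{rooted},
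and we have not estimated it. Among the finitely many pairs left open,
those in which $T$ is a path or a star are settled by the results
quoted in Section 1.

\end{document}
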